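\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand\vx{\bm{x}}
\newcommand\vy{\bm{y}}
\newcommand\va{\bm{\alpha}}
\newcommand\vb{\bm{\beta}}
\newcommand\ba{\bm{a}}
\newcommand\bb{\bm{b}}
\newcommand\vr{\bm{r}}
\newcommand\vs{\bm{s}}
\newcommand\vt{\bm{t}}
\newcommand\vw{\bm{w}}
\newcommand\vo{\bm{0}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\row{\operatorname{row}}
\newcommand\col{\operatorname{col}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Res{\operatorname{Res}}

\title[Grothendieck polynomials with arbitrary flags]{Jacobi--Trudi-like formulas for Grothendieck polynomials with arbitrary flags}
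\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang, Jang, Kim, Song, and Song found four Jacobi--Trudi-like formulas for flagged refined canonical stable Grothendieck polynomials and their duals, under monotonicity assumptions on the flags. We give one determinantal formula that needs no monotonicity and allows row and column flags at the same time. It holds for a common generalization of these polynomials and the hybrid Grothendieck polynomials of Guo, Kang, and Liu. We also prove the column-flagged formula under a weaker condition that had been suggested by computer experiments, and show that monotonicity is necessary for the row-flagged formula for the duals.
\end{abstract}

\maketitle

\section{Introduction}

The refined canonical stable Grothendieck polynomials $G_\lm(\vx;\va,\vb)$ and their duals $g_\lm(\vx;\va,\vb)$ were introduced by Hwang, Jang, Kim, Song, and Song \cite{H1,H2}. The main theorem of \cite{H2} consists of four determinantal formulas, for the row-flagged and column-flagged versions of $G$ and $g$. Each of them assumes that the flags increase. The goal of this paper is to remove that assumption and to replace the four formulas by one.

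We first recall earlier work. Determinants for flagged Schur functions go back to Gessel and Viennot \cite{GV} and Wachs \cite{Wachs}. Proctor and Willis \cite{PW} studied which row bounds such a determinant tolerates. The tableau models for stable Grothendieck polynomials and their duals are due to Buch \cite{Buch} and Lam and Pylyavskyy \cite{LP}, and parameters were added in \cite{CP,GGL,Yel}. Flagged determinants were obtained by Matsumura \cite{Mat} for set-valued tableaux and by Kim \cite{Kim} for reverse plane partitions. Both are generalized in \cite{H2}, and a free-fermionic treatment is given in \cite{IMS}.

Two lines of work have appeared since. Guo, Kang, and Liu \cite{GKL} defined hybrid Grothendieck polynomials $G_\lm(\vx;\vt;\vw)$ using set-valued reverse plane partitions, and Kundu \cite{Kundu} studied their flagged versions using crystals. We know of no earlier determinantal formula for these polynomials. Adilzhan and Yeliussizov \cite{AY1,AY2} proved ribbon decomposition determinants for $g$ and $G$. The flags in \cite{AY1} satisfy the conditions of Wachs, and those in \cite{AY2} are monotone and restrict auxiliary parameters. Our results go in a different direction, and we do not consider ribbon decompositions.

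Throughout, $\mu\subseteq\lambda$ are partitions with at most $n$ parts, $N$ is a positive integer, and $[N]=\{1,\dots,N\}$. We use six families of variables $\vx,\vy,\va,\vb,\ba,\bb$, indexed by positive integers, and we put $a_0=0$.

\begin{defn}
A \emph{set-valued reverse plane partition} (SVRPP) of shape $\lm$ is a filling $T$ of $\lm$ by nonempty subsets of $[N]$ such that $\max T(u)\le\min T(u')$ whenever $u'$ is immediately to the right of or below $u$. We give it the weight
\begin{equation}\label{eq:wt}
\wt(T)=\prod_{(i,j)\in\lm}(\alpha_j-\beta_i)^{|T(i,j)|-1}\prod_{m\in T(i,j)}\frac{\xi-\eta}{(1-\alpha_j\xi)(1-\beta_i\eta)},
\end{equation}
where, with $T(u)=\emptyset$ for $u\notin\lm$,
\[
\xi=\begin{cases}b_{i-1}&\text{if }m\in T(i-1,j),\\x_m&\text{otherwise,}\end{cases}
\qquad
\eta=\begin{cases}a_j&\text{if }m\in T(i,j+1),\\y_m&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{defn}
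A cell $(p,q)\in\lm$ is on the \emph{outer rim} if $(p+1,q+1)\notin\lm$, and on the \emph{inner rim} if $(p-1,q-1)\notin\lm$. A \emph{flag} $F$ assigns upper bounds $s_u\in[N]$ to some cells $u$ of the outer rim and lower bounds $r_v\in[N]$ to some cells $v$ of the inner rim. Let
\[
H^F_\lm=H^F_\lm(\vx,\vy;\va,\vb,\ba,\bb)=\sum_T\wt(T),
\]
summed over the SVRPPs of shape $\lm$ with $\max T(u)\le s_u$ and $\min T(v)\ge r_v$ for all these cells. The flag is \emph{feasible} if at least one such $T$ exists.
\end{defn}

A bound on a row, a column, or a diagonal is a bound on its first or last cell. Hence any collection of such bounds is a flag. We write $\row(\vr,\vs)$ for the flag that confines row $i$ to $[r_i,s_i]$, and similarly $\col(\vr,\vs)$. The earlier polynomials are recovered as follows, with the same flag on both sides.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
polynomial & reference & specialization\\ \hline
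$G_\lm(\vx;\va,\vb)$ & \cite{H2} & $H_\lm(\vx,\vo;\va,\vb,\vo,\vo)$\\ \hline
$g_\lm(\vx;\va,\vb)$ & \cite{H2} & $H_\lm(\vx,\vo;\vo,\vo,\va,\vb)$\\ \hline
$G_\lm(\vx;\vt;\vw)$ & \cite{GKL} & $H_\lm(\vx,\vo;\vo,-\vw,\vo,\vt)$\\ \hline
\end{tabular}
\end{center}

Our determinant is built from the following series in a variable $z$:
\begin{gather*}
f_{i,k}=\prod_{t=1}^{k}\frac{z-a_{t-1}}{1-\alpha_tz}\prod_{t=1}^{i-1}\frac{1-\beta_tz}{z-b_t},\qquad \tau_m=\frac{z-y_m}{z-x_m},\\
\phi_{i,k}=(1-\beta_iz)f_{i,k},\qquad \psi_{i,k}=(z-a_{k-1})f_{i,k-1}.
\end{gather*}
Factors $(z-c)^{-1}$ are expanded in negative powers of $z$, and factors $(1-cz)^{-1}$ in nonnegative powers. Let $[g]_+$ and $[g]_-$ be the parts of $g$ with nonnegative and negative powers of $z$, and let $\Res g$ be the coefficient of $z^{-1}$. For cells $u,v$ and $1\le j\le n$, put
\[
P_ug=\phi_u\,[g/\phi_u]_+,\qquad Q_vg=\psi_v\,[g/\psi_v]_-,\qquad
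\ell_j(g)=\Res\frac{g}{(1-\beta_jz)\psi_{j,\mu_j+1}}.
\]
To a flag $F$ we attach the word
\[
W=\Pi_0\,\tau_1\,\Pi_1\,\tau_2\cdots\tau_N\,\Pi_N,\qquad
\Pi_m=\prod_{s_u=m}P_u\prod_{r_v=m+1}Q_v,
\]
where each of the two products is ordered by weakly increasing row index. Let $W_{ij}$ be the operator obtained from $W$ by keeping the $P_u$ with $u$ in a row $\ge i$ and the $Q_v$ with $v$ in a row $\le j$, and erasing the other projections. Here $\tau_m$ acts by multiplication, and the rightmost operator acts first. Finally, let
\[
\theta_{i,m}=\frac{1-\beta_ix_m}{1-\beta_iy_m},\qquad
c_\lm=\prod_{i=1}^n\frac{1-\beta_ia_{\mu_i}}{\prod_{\mu_i\le t<\lambda_i}(1-\beta_ia_t)}.
\]

Since $H^F_\lm=0$ when $F$ is not feasible, our main theorem determines $H^F_\lm$ for every flag.

\begin{thm}\label{thm:main}
For every feasible flag $F$,
\[
H^F_\lm=c_\lm\prod_{i=1}^n\prod_{m=1}^N\theta_{i,m}\cdot\det\bigl(\ell_j(W_{ij}f_{i,\lambda_i})\bigr)_{i,j=1}^n .
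\]
\end{thm}

For Schur functions, a determinant for such flags already follows from Macdonald's ninth variation \cite{Mac}, whose weights depend on the diagonal. The weights \eqref{eq:wt} are not of that kind.

When the flags increase, the projections can be evaluated and each entry becomes a single plethystic term. The notation in the next two theorems is explained in Section~\ref{sec:pre}.

\begin{thm}\label{thm:closed}
Let $\vr,\vs\in[N]^n$. If $r_i\le r_{i+1}$ and $s_i\le s_{i+1}$ whenever $\mu_i<\lambda_{i+1}$, then
\begin{equation}\label{eq:closed}
H^{\row(\vr,\vs)}_\lm=c_\lm\prod_{i=1}^n\prod_{m=r_i}^{s_i}\theta_{i,m}\cdot\det(M_{ij})_{i,j=1}^n,
\end{equation}
where $M_{ij}=h_{\lambda_i-\mu_j-i+j}[Z_{ij}\ominus(A_{\lambda_i}-A_{\mu_j}-B_{i-1}+B_j)]$ and
\[
Z_{ij}=X_{[r_j,s_i]}-Y_{[r_j,s_i]}-\bar A_{\lambda_i-1}+\bar A_{\mu_j}+\bar B_{i-1}-\bar B_{j-1}.
\]
Conversely, let $\lm$ be connected and $r_i\le s_i$ for all $i$. If \eqref{eq:closed} holds, even only for $\vy=\va=\vb=\vo$, then $\vr$ and $\vs$ are weakly increasing.
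\end{thm}

Formula \eqref{eq:closed} contains all four formulas of \cite[Theorem~1.4]{H2}. The converse shows that their row-flagged formula for $g$ cannot be extended without changing the entries.

The column-flagged formula for $G$ is proved in \cite[Theorem~3.8]{H2} under the condition $r_i-\mu_i\le r_{i+1}-\mu_{i+1}$ on the lower flag. A remark at the end of \cite[Section~3.2]{H2} suggests, from computer experiments, that the weaker condition of Wachs is enough. We prove this.

\begin{thm}\label{thm:col}
Let $\vr,\vs$ be sequences of $n$ positive integers such that
\[
r_i-\mu_i\le r_{i+1}-\mu_{i+1}+1\quad\text{and}\quad s_i-\lambda_i\le s_{i+1}-\lambda_{i+1}+1
\]
whenever $\mu_i<\lambda_{i+1}$. Then, with $D=\prod_{i=1}^n\prod_{m=r_i}^{s_i}(1-\alpha_ix_m)^{-1}$,
\[
G^{\col(\vr,\vs)}_{\lambda'/\mu'}(\vx;\va,\vb)=D\det\bigl(e_{\lambda_i-\mu_j-i+j}[X_{[r_j,s_i]}\ominus(A_{i-1}-A_j-B_{\lambda_i}+B_{\mu_j})]\bigr)_{i,j=1}^n.
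\]
\end{thm}

We prove Theorem~\ref{thm:main} by showing that both sides obey the same recursions when the last symbol of $W$ is removed. Matching recursions is the method of Wachs \cite{Wachs}. Our way of removing the largest entry, one column at a time, follows the arguments for reverse plane partitions in \cite{Kim} and \cite[Section~4]{H2}. Products similar to $f_{i,k}$ appear in \cite{IMS,Nap}. The new ingredients are the weight \eqref{eq:wt} and the projections $P_u$ and $Q_v$.

Section~\ref{sec:pre} contains notation and basic lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:arb}. In Section~\ref{sec:closed} we prove Theorems~\ref{thm:closed} and \ref{thm:col} and apply them to hybrid Grothendieck polynomials.

\section{Preliminaries}\label{sec:pre}

We draw partitions in English notation, write $\lambda'$ for the transpose, and order cells componentwise. We call $\lm$ \emph{connected} if $\mu_i<\lambda_i$ for $i\le n$ and $\mu_i<\lambda_{i+1}$ for $i<n$. A feasible flag satisfies $r_v\le s_u$ whenever $v\le u$. The converse also holds, as one sees by filling each cell $c$ with $\{\max(\{1\}\cup\{r_v:v\le c\})\}$.

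For a sum $Z=\sum_c\epsilon_c\,c$ of variables with integer coefficients, put
\[
\Omega[Z](t)=\sum_{k\ge0}h_k[Z]t^k=\prod_c(1-ct)^{-\epsilon_c},\qquad e_k[Z]=(-1)^kh_k[-Z],
\]
with $h_k=e_k=0$ for $k<0$. As in \cite{H1}, let $h_k[Z\ominus Z']=\sum_{p-q=k}h_p[Z]h_q[Z']$, and similarly for $e_k$. Let $A_k,B_k,\bar A_k,\bar B_k$ be the sums of the first $k$ variables of $\va,\vb,\ba,\bb$, respectively, which are $0$ for $k\le0$. We write
\[
X_{[r,s]}=\sum_{m=r}^sx_m,\qquad Y_{[r,s]}=\sum_{m=r}^sy_m,\qquad \tau_{[r,s]}=\prod_{m=r}^s\tau_m .
\]
For $r>s$ such sums are $0$ and such products are $1$. With $d_{ij}=\lambda_i-\mu_j-i+j$, the definitions give
\begin{equation}\label{eq:Mres}
\begin{split}
\ell_j(\tau_{[r_j,s_i]}f_{i,\lambda_i})
&=\Res\Bigl(z^{d_{ij}-1}\,\Omega[Z_{ij}](z^{-1})\,\Omega[A_{\lambda_i}-A_{\mu_j}-B_{i-1}+B_j](z)\Bigr)\\
&=M_{ij}.
\end{split}
\end{equation}

\begin{lem}\label{lem:spec}
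The specializations in the table are correct.
\end{lem}
\begin{proof}
In \cite{H2}, $G$ is a sum over column-strict fillings by multisets. In each cell, the first copy of any value other than the smallest may be marked. A cell $(i,j)$ with $k$ unmarked and $l$ marked entries has weight $\alpha_j^{k-1}(-\beta_i)^l$ times the product of $x_m$ over its entries. Summing over the multisets with underlying set $S$ gives $(\alpha_j-\beta_i)^{|S|-1}\prod_{m\in S}x_m/(1-\alpha_jx_m)$. This agrees with \eqref{eq:wt} for $\vy=\ba=\bb=\vo$, where a repetition in a column gives $\xi-\eta=0$.

The polynomial $g$ is a sum over reverse plane partitions in which an entry equal to its right neighbor may be marked. A marked entry in $(i,j)$ has weight $-\alpha_j$. An unmarked entry $m$ has weight $\beta_{i-1}$ if it equals the entry above it, and $x_m$ otherwise. Summing over the markings gives $\prod(\xi-\eta)$, as required.

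In \cite{GKL}, an SVRPP receives $x_m$ for each column containing $m$, $t_i$ for each value shared by cells $(i,j)$ and $(i+1,j)$, and $w_i^{|T(i,j)|-1}$ for each cell. This is \eqref{eq:wt} under the third specialization.
\end{proof}

The next lemma extends the comparison of left and right markings in \cite[Section~4.2]{H2}.

\begin{lem}\label{lem:tr}
If $F'$ is the transpose of $F$, then
\[
H^{F'}_{\lambda'/\mu'}(\vx,\vy;\va,\vb,\ba,\bb)=H^F_\lm(-\vy,-\vx;-\vb,-\va,-\bb,-\ba).
\]
\end{lem}
\begin{proof}
Transposing $T$ and making this substitution changes \eqref{eq:wt} only in the rules for $\xi$ and $\eta$. Now $\xi=b_i$ if $m\in T(i+1,j)$, and $\eta=a_{j-1}$ if $m\in T(i,j-1)$. We check that the two rules give the same weight.

The cells containing $m$ form a convex set, hence a skew shape. Each of its columns has the same multiset of values $\xi$ under both rules, and each of its rows has the same multiset of values $\eta$. So the denominators agree. Under both rules the numerator has one factor $b_i-a_j$ for each $2\times2$ block with top left cell $(i,j)$. The exponent of $x_m-a_j$ is the number of horizontal dominoes minus the number of blocks in columns $j,j+1$. The exponent of $b_i-y_m$ is the number of vertical dominoes minus the number of blocks in rows $i,i+1$. All remaining factors are $x_m-y_m$.
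\end{proof}

Only finitely many variables occur for a given shape. Let $R$ and $L$ be the rings of formal power series in these variables with coefficients in $\mathbb Z$ and in $\mathbb Z[z,z^{-1}]$, respectively. The series $f_{i,k},\phi_{i,k},\psi_{i,k},\tau_m$ are units of $L$. Write $L=L_+\oplus L_-$ according to $g=[g]_++[g]_-$. Then $L_+$ and $L_{\le0}=R+L_-$ are subrings, and $P_u,Q_v$ are $R$-linear projections. For $p,q\ge0$ define
\[
U_{p,q}=f_{p+1,q}L_{\le0}.
\]

\begin{lem}\label{lem:U}
\begin{enumerate}
\item[(a)] $\ker P_{(p,q)}=U_{p,q}$ and $\operatorname{im}Q_{(p,q)}=U_{p-1,q-1}$.
\item[(b)] $\tau_mU_{p,q}\subseteq U_{p,q}$. If $p\ge p'$ and $q\le q'$, then $U_{p,q}\subseteq U_{p',q'}$.
\item[(c)] If $i\le p$ and $k\ge q\ge1$, then $f_{i,k}\in\phi_{p,q}L_+\cap\psi_{p,q}L_+$. Thus $P_{(p,q)}$ fixes $f_{i,k}$ and $Q_{(p,q)}$ kills it.
\item[(d)] $\ell_j$ kills $U_{j,\mu_j}$ and $\psi_{j,\mu_j+1}L_+$, and $\ell_j(f_{j,\mu_j})=(1-\beta_ja_{\mu_j})^{-1}$.
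\item[(e)] If $g\in U_{i-1,k}$, then $\theta_{i,m}\tau_mg-g\in U_{i,k}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $c$ is a variable or $0$, then $(z-c)L_-=L_{\le0}$. Since $\phi_{p,q}=(z-b_p)f_{p+1,q}$ and $\psi_{p,q}=(z-a_{q-1})f_{p,q-1}$, we get (a). Part (b) holds because $\tau_m$, $f_{i+1,k}/f_{i,k}$, and $f_{i,k-1}/f_{i,k}$ lie in $L_{\le0}$. For (c), the ratios $f_{i,k}/f_{p,q}$, $f_{p,q}/\phi_{p,q}=(1-\beta_pz)^{-1}$, and $f_{p,q}/\psi_{p,q}=(1-\alpha_qz)^{-1}$ lie in $L_+$.

For (d), note that $\ell_j(\phi_{j,\mu_j}g)=\Res\, g/(z-a_{\mu_j})$. This is $0$ for $g\in L_-$, and it is $(1-\beta_ja_{\mu_j})^{-1}$ for $g=(1-\beta_jz)^{-1}$. Also $\Res L_+=0$. Part (e) follows from the identity
\begin{equation}\label{eq:three}
\frac{1-\beta x}{1-\beta\eta}\cdot\frac{z-\eta}{z-x}=1+\frac{x-\eta}{1-\beta\eta}\cdot\frac{1-\beta z}{z-x}.\qedhere
\end{equation}
\end{proof}

Two submodules are \emph{comparable} if one contains the other. We will use two elementary facts. First, a projection preserves every submodule that is comparable with its kernel or with its image. Second, an $n\times n$ matrix with a zero $p\times q$ submatrix is singular if $p+q>n$.

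\section{Arbitrary flags}\label{sec:arb}

In this section we prove Theorem~\ref{thm:main}. We begin with an example.

\begin{exam}
Let $\lambda=(1,1)$, $\mu=\emptyset$, $N=2$, and $\vy=\va=\vb=\vo$. Take the single bound $s_{(2,1)}=1$, which is equivalent to the decreasing row flag $\vs=(2,1)$. The only filling has weight $b_1x_1$, whereas the right side of \eqref{eq:closed} is $b_1x_1+b_1x_2-x_2^2$. Here $W=\tau_1P_{(2,1)}\tau_2$, and $P_{(2,1)}\tau_2$ sends $f_{1,1}$ to $f_{1,1}+x_2f_{2,1}$ and fixes $f_{2,1}$. Theorem~\ref{thm:main} gives
\[
\det\begin{pmatrix}x_1+x_2&x_1^2+x_1x_2-b_1x_1\\1&x_1\end{pmatrix}=b_1x_1 .
\]
\end{exam}

In general, substituting $P_ug=\sum_{k\ge0}\Res(z^{-k-1}g/\phi_u)\,z^k\phi_u$ and the analogous formula for $Q_v$ writes each entry as an explicit sum of products of terms $h_k[Z\ominus Z']$.

Fix a feasible flag. For an initial segment $V$ of the word $W$, define $V_{ij}$ in the same way as $W_{ij}$, and put
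\[
\Lambda^V_{ij}=\ell_j\circ V_{ij},\qquad D^V(g_1,\dots,g_n)=\det\bigl(\Lambda^V_{ij}(g_i)\bigr)_{i,j=1}^n .
\]
The function $D^V$ is multilinear. It need not be alternating, since $\Lambda^V_{ij}$ depends on $i$.

Let $m(V)$ be the number of symbols $\tau$ in $V$. Let $\sigma(V)$ be the smallest partition containing $\mu$ and every $u$ such that $P_u$ occurs in $V$. For a partition $\kappa$ with $\sigma(V)\subseteq\kappa\subseteq\lambda$, let $S(V,\kappa)$ be the total weight of the SVRPPs of shape $\kappa/\mu$ with entries at most $m(V)$ that obey the bounds whose projections occur in $V$. A lower bound on a cell outside $\kappa$ is ignored. Finally, normalize $f_{i,k}$ by
\[
\hat f_{i,k}=\frac{\prod_{t=0}^{\mu_i}(1-\beta_ia_t)}{\prod_{t=0}^{k-1}(1-\beta_ia_t)}\,f_{i,k},
\]
and write $\hat f_\kappa=(\hat f_{1,\kappa_1},\dots,\hat f_{n,\kappa_n})$. Theorem~\ref{thm:main} is the case $V=W$, $\kappa=\lambda$ of the following statement.

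\begin{prop}\label{prop:main}
If $\sigma(V)\subseteq\kappa\subseteq\lambda$, then
\[
S(V,\kappa)=\prod_{i=1}^n\prod_{m=1}^{m(V)}\theta_{i,m}\cdot D^V(\hat f_\kappa).
\]
\end{prop}

\subsection{Vanishing lemmas and the initial condition}

Feasibility is used only through the next lemma.

\begin{lem}\label{lem:comp}
Suppose that $P_u$ stands to the left of $P_{u'}$ or of $Q_v$ in $W$. Then $\ker P_u$ is comparable with $\ker P_{u'}$ or with $\operatorname{im}Q_v$, respectively.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:U}(b), two spaces $U_{p,q}$ are comparable unless one index pair is strictly smaller than the other in both coordinates. This cannot happen for two cells of the outer rim.

For $Q_v$ the two pairs are $u$ and $v-(1,1)$. The first is not strictly smaller, since $u$ is on the outer rim and $v\in\lambda$. If the second were strictly smaller, then $v\le u$, so $r_v\le s_u$. But $Q_v$ stands to the right of $P_u$, so $r_v>s_u$.
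\end{proof}

\begin{lem}\label{lem:van}
\begin{enumerate}
\item[(a)] If $P_{(p,q)}$ occurs in $V_{ij}$, then $\Lambda^V_{ij}$ kills $U_{p,q}$.
\item[(b)] If $j\le i$ and $\sigma(V)_i\le\mu_j$, then $\Lambda^V_{ij}$ kills $U_{j,\mu_j}$.
\end{enumerate}
Both statements remain true if further projections, other than $P_{(p,q)}$ in \textup{(a)}, are erased.
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:comp}, every operator to the right of $P_{(p,q)}$ preserves $U_{p,q}=\ker P_{(p,q)}$.

(b) If $P_{(p,q)}$ occurs in $V_{ij}$, then $p\ge i\ge j$ and $q\le\sigma(V)_i\le\mu_j$, so $U_{p,q}\subseteq U_{j,\mu_j}$. If $Q_{(p,q)}$ occurs, then $p\le j$ and $q-1\ge\mu_p\ge\mu_j$, so $U_{p-1,q-1}\supseteq U_{j,\mu_j}$. Hence $V_{ij}$ preserves $U_{j,\mu_j}$, which is killed by $\ell_j$.
\end{proof}

\begin{lem}\label{lem:init}
Proposition~\ref{prop:main} holds for the empty word.
\end{lem}
\begin{proof}
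The left side is $1$ if $\kappa=\mu$ and $0$ otherwise. If $\kappa_k>\mu_k$, then $\ell_j(f_{i,\kappa_i})=0$ for $i\le k\le j$ by Lemma~\ref{lem:U}(c,d), so the determinant is $0$. If $\kappa=\mu$, then $f_{i,\mu_i}\in U_{j,\mu_j}$ for $i>j$. By Lemma~\ref{lem:U}(d), the matrix is upper unitriangular.
\end{proof}

\subsection{Recursions}

The first recursion removes a projection from the end of the word.

\begin{lem}\label{lem:proj}
Let $\sigma(V)\subseteq\kappa\subseteq\lambda$.
\begin{enumerate}
\item[(a)] If $V=V'Q_v$ with $v\in\kappa$, then $S(V,\kappa)=D^V(\hat f_\kappa)=0$.
\item[(b)] If $V=V'P_u$, or if $V=V'Q_v$ with $v\notin\kappa$, then $S(V,\kappa)=S(V',\kappa)$ and $D^V(\hat f_\kappa)=D^{V'}(\hat f_\kappa)$.
\end{enumerate}
\end{lem}
\begin{proof}
The last symbol satisfies $s_u=m(V)$ or $r_v=m(V)+1$. This gives the claims about $S$.

If the last symbol is $P_u$, then $u\in\kappa$. By Lemma~\ref{lem:U}(c), $P_u$ fixes $f_{i,\kappa_i}$ in every row $i$ in which it is applied.

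Now let the last symbol be $Q_v$ with $v=(p,q)$. If $v\in\kappa$, then the entries with $i\le p\le j$ vanish by Lemma~\ref{lem:U}(c), so the determinant is $0$. Suppose $v\notin\kappa$. For $i\ge p$ we have $f_{i,\kappa_i}\in U_{p-1,q-1}$, which is fixed pointwise by $Q_v$. So the two matrices can differ only in positions with $i<p\le j$. For $j<p\le i$, since $v$ is on the inner rim,
\[
\sigma(V)_i\le\kappa_i\le q-1\le\mu_{p-1}\le\mu_j .
\]
Thus $f_{i,\kappa_i}\in U_{j,\mu_j}$, and these entries vanish by Lemma~\ref{lem:van}(b). The two matrices are therefore block triangular with the same diagonal blocks.
\end{proof}

Now let $V=V'\tau_m$. Write $x=x_m$, $y=y_m$, $\sigma=\sigma(V)=\sigma(V')$, and $D=D^{V'}$. Call a pair of partitions $(\rho,\nu)$ \emph{admissible} if $\sigma\subseteq\rho\subseteq\nu\subseteq\kappa$ and no two cells of $\nu/\rho$ are adjacent. In terms of column lengths, this says that
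\begin{equation}\label{eq:adm}
\max(\sigma'_k,\nu'_{k+1})\le\rho'_k\le\nu'_k\le\min(\rho'_k+1,\kappa'_k)\qquad(k\ge1).
\end{equation}
Its weight is
\[
w(\rho,\nu)=\prod_{(i,j)\in\nu/\rho}(\alpha_j-\beta_i)\prod_{(i,j)\in\kappa/\rho}\frac{\xi-\eta}{(1-\alpha_j\xi)(1-\beta_i\eta)},
\]
where $\xi$ and $\eta$ are computed as if $m$ occupied exactly the cells of $\kappa/\rho$.

\begin{lem}\label{lem:recS}
We have $S(V,\kappa)=\sum w(\rho,\nu)S(V',\nu)$, summed over admissible pairs.
\end{lem}
\begin{proof}
Given a filling counted by $S(V,\kappa)$, let $\rho/\mu$ consist of the cells not containing $m$, and let $\nu/\mu$ consist of the cells containing an entry less than $m$. A cell of the filling immediately above or to the left of a cell of $\nu$ lies in $\rho$. The upper bounds in $V$ are less than $m$, so $\sigma\subseteq\rho$. Thus $(\rho,\nu)$ is admissible, and erasing $m$ leaves a filling counted by $S(V',\nu)$.

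The lower bounds in $V$ are at most $m$, so this construction can be reversed. By \eqref{eq:wt}, erasing $m$ removes the factor $w(\rho,\nu)$.
\end{proof}

The determinant satisfies the same recursion. This is the main step of the proof.

\begin{lem}\label{lem:recD}
We have $\prod_{i=1}^n\theta_{i,m}\cdot D^V(\hat f_\kappa)=\sum w(\rho,\nu)D(\hat f_\nu)$, summed over admissible pairs.
\end{lem}
\begin{proof}
For $\eta\in\{y,a_0,a_1,\dots\}$ put
\[
\hat f^{\,\eta}_{i,k}=\frac{1-\beta_ix}{1-\beta_i\eta}\cdot\frac{z-\eta}{z-x}\,\hat f_{i,k},\qquad
\check f_{i,k}=\frac{1-\beta_iz}{z-x}\,\hat f_{i,k}\in U_{i,k}.
\]
The left side of the lemma is $D(\hat f^{\,y}_{1,\kappa_1},\dots,\hat f^{\,y}_{n,\kappa_n})$. By \eqref{eq:three} and a direct computation,
\begin{align}
\hat f^{\,\eta}_{i,k}&=\hat f_{i,k}+\frac{x-\eta}{1-\beta_i\eta}\check f_{i,k},\label{eq:I1}\\
\hat f^{\,a_{k-1}}_{i,k-1}&=\frac{(1-\beta_ix)(1-\alpha_kz)}{z-x}\hat f_{i,k}
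=(1-\alpha_kx)\check f_{i,k}-(\alpha_k-\beta_i)\hat f_{i,k}.\label{eq:I2}
\end{align}

We choose the columns $k=\kappa_1,\dots,1$ of $(\rho,\nu)$ in turn, and finish with a step for $k=0$. Suppose that the columns to the right of column $k$ have been chosen. Let $l=\nu'_{k+1}$ and $p=\kappa'_k$, with $p=n$ if $k=0$. Consider $D(g_1,\dots,g_n)$, where
\begin{equation}\label{eq:state}
g_i=\begin{cases}\hat f_{i,\nu_i}&\text{if }i\le l,\\ \hat f^{\,\eta_i}_{i,k}&\text{if }l<i\le p,\\ \hat f^{\,y}_{i,\kappa_i}&\text{if }i>p,\end{cases}
\qquad
\eta_i=\begin{cases}a_k&\text{if }\kappa_i>k,\\y&\text{otherwise.}\end{cases}
\end{equation}
For $k=\kappa_1$ this is the left side of the lemma. Note that $\sigma_i\le k$ for $i>l$, because $l\ge\sigma'_{k+1}$.

Applying \eqref{eq:I1} in positions $l+1,\dots,p$, in this order, gives
\begin{equation}\label{eq:tele}
D(g_1,\dots,g_n)=D_0+\sum_{i=l+1}^p\frac{x-\eta_i}{1-\beta_i\eta_i}D_i .
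\end{equation}
In $D_0$, each $g_t$ with $l<t\le p$ is replaced by $\hat f_{t,k}$. In $D_i$, each $g_t$ with $l<t<i$ is replaced by $\hat f_{t,k}$, and $g_i$ is replaced by $\check f_{i,k}$.

To evaluate $D_i$ we use a row operation. Suppose that $l<i\le p'\le p$ and that $V'$ contains no $P_u$ with $u$ in rows $i,\dots,p'-1$. Then $\Lambda^{V'}_{tj}$ does not depend on $t$ for $i\le t\le p'$. Suppose that position $i$ holds $\check f_{i,k}$, and that each position $i<t\le p'$ holds $\zeta_t(z)\hat f_{t,k}/(z-x)$, where $\zeta_t\in R[z]$ has degree at most $1$. The series $(z-b_{t-1})\hat f_{t,k}/(z-x)$ is an $R$-multiple of $\check f_{t-1,k}$. So for $t=i+1,\dots,p'$ in turn, without changing $D$, we may make the replacement
\begin{equation}\label{eq:rowop}
\frac{\zeta_t(z)}{z-x}\hat f_{t,k}\ \longmapsto\ \frac{\zeta_t(b_{t-1})}{1-\beta_tb_{t-1}}\check f_{t,k}.
\end{equation}
In particular, $D$ depends on $\zeta_t$ only through the factor $\zeta_t(b_{t-1})$. There are now three cases.

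\textbf{Case 1:} $k\le\mu_i$. The arguments of $D_i$ in positions $t\ge i$ all lie in $U_{i,k}$. For $j\le i\le t$ we have $U_{i,k}\subseteq U_{j,\mu_j}$ and $\sigma_t\le k\le\mu_j$. By Lemma~\ref{lem:van}(b), these entries form a zero $(n-i+1)\times i$ submatrix. Hence $D_i=0$.

\textbf{Case 2:} $\mu_i<k\le\sigma_i$. Then $\sigma_i=k$, so $V'$ contains some $P_{(p',k)}$ with $i\le p'\le p$. Take $p'$ minimal. If $V'$ contained $P_{(t,q)}$ with $i\le t<p'$, then $q\le\sigma_t\le k$. Also $q\ge k$, because $(t+1,k)\in\lambda$ and $(t,q)$ is on the outer rim. This would contradict the choice of $p'$. So \eqref{eq:rowop} applies, and puts a multiple of $\check f_{p',k}\in U_{p',k}$ in position $p'$. That row vanishes by Lemma~\ref{lem:van}(a). Hence $D_i=0$.

\textbf{Case 3:} $k>\sigma_i$. If $V'$ contained $P_{(t,q)}$ with $i\le t<p$, then $q\le\sigma_i<k$ and $(t+1,k)\in\lambda$, which is impossible on the outer rim. So \eqref{eq:rowop} applies with $p'=p$. Compare the polynomials $\zeta_t$ for $\hat f^{\,\eta_t}_{t,k}$ and for $\hat f^{\,a_{k-1}}_{t,k-1}$, using \eqref{eq:I2}. We see that for $i<t\le p$ we may replace $g_t$ by
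\[
\frac{b_{t-1}-\eta_t}{(1-\alpha_kb_{t-1})(1-\beta_t\eta_t)}\,\hat f^{\,a_{k-1}}_{t,k-1}.
\]
Expanding $\check f_{i,k}$ by \eqref{eq:I2}, we find that the $i$th summand in \eqref{eq:tele} equals
\[
\prod_{t=i}^p\frac{\xi_t-\eta_t}{(1-\alpha_k\xi_t)(1-\beta_t\eta_t)}\cdot\bigl(D'+(\alpha_k-\beta_i)D''\bigr).
\]
Here $\xi_i=x$, and $\xi_t=b_{t-1}$ for $t>i$. Position $i$ holds $\hat f^{\,a_{k-1}}_{i,k-1}$ in $D'$ and $\hat f_{i,k}$ in $D''$. In both, each position $i<t\le p$ holds $\hat f^{\,a_{k-1}}_{t,k-1}$.

For $k\ge1$, the terms $D_0$, $D'$, and $D''$ are the determinants \eqref{eq:state} for column $k-1$, with $(\rho'_k,\nu'_k)$ equal to $(p,p)$, $(i-1,i-1)$, and $(i-1,i)$, respectively. Here $\max(l,\sigma'_k)<i\le p$. These are exactly the choices allowed by \eqref{eq:adm}, and their coefficients are the contributions of column $k$ to $w(\rho,\nu)$. For $k=0$ only Case~1 occurs, and we are left with $D_0=D(\hat f_\nu)$.
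\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Use induction on the length of $V$, for all $\kappa$ at once. The base case is Lemma~\ref{lem:init}. If $V$ ends in a projection, apply Lemma~\ref{lem:proj}. If $V$ ends in $\tau_m$, apply Lemmas~\ref{lem:recS} and \ref{lem:recD}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not allow separate bounds on the interior cells of a diagonal, and we do not expect a determinant in that generality. Consider the order ideals of a box in $\mathbb Z^3$ that are prescribed outside a subset of two consecutive ranks. They correspond to reverse plane partitions with bounds on all cells. Counting them amounts to counting the independent sets of an arbitrary finite induced subgraph of the honeycomb lattice.
\end{remark}

\section{Row and column flags}\label{sec:closed}

In this section we evaluate the determinant for the flag $\row(\vr,\vs)$. Put
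\[
\tilde r_i=r_i-\mu_i+i,\qquad \tilde s_i=s_i-\lambda_i+i.
\]
By Lemma~\ref{lem:tr}, the substitution
\begin{equation}\label{eq:subG}
(\vx,\vy;\va,\vb,\ba,\bb)\longmapsto(\vo,-\vx;-\vb,-\va,\vo,\vo)
\end{equation}
turns the left side of \eqref{eq:closed} into $G^{\col(\vr,\vs)}_{\lambda'/\mu'}(\vx;\va,\vb)$. Since $e_k[Z]=(-1)^kh_k[-Z]$, it turns the right side into that of Theorem~\ref{thm:col}, for any $N$ at least as large as all the bounds.

So both Theorem~\ref{thm:col} and the first part of Theorem~\ref{thm:closed} assert \eqref{eq:closed}, under different hypotheses. For a connected shape these hypotheses are the following:
\begin{enumerate}
\item[(A)] $\vr$ and $\vs$ are weakly increasing;
\item[(B)] $\vx=\ba=\bb=\vo$, and $\tilde{\vr}$ and $\tilde{\vs}$ are weakly increasing.
\end{enumerate}
The results above, with their proofs, remain valid when some variables are set to $0$.

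\begin{lem}\label{lem:conn}
It suffices to prove \eqref{eq:closed} for connected shapes satisfying \textup{(A)} or \textup{(B)}.
\end{lem}
\begin{proof}
By \eqref{eq:Mres} and Lemma~\ref{lem:U},
\begin{equation}\label{eq:Mzero}
M_{ij}=0\qquad\text{if }i>j\text{ and }\lambda_i\le\mu_j,
\end{equation}
since then $f_{i,\lambda_i}\in U_{j,\mu_j}$. So if $\mu_k\ge\lambda_{k+1}$, the matrix is block triangular. No cell in rows $1,\dots,k$ is adjacent to a cell in the remaining rows. Hence both sides of \eqref{eq:closed} factor into the corresponding expressions for these two sets of rows, with the indices of $\vb$ and $\bb$ shifted in the second factor. The hypotheses of the theorems pass to both parts. For a single empty row, both sides equal $1$ by Lemma~\ref{lem:U}(d,e).
\end{proof}

From now on $\lm$ is connected. The flag is then feasible if and only if $r_j\le s_i$ whenever $j\le i$ and $\mu_j<\lambda_i$.

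\begin{lem}\label{lem:feas}
If the flag is feasible and \textup{(A)} or \textup{(B)} holds, then \eqref{eq:closed} holds.
\end{lem}
\begin{proof}
Write $P_p=P_{(p,\lambda_p)}$ and $Q_p=Q_{(p,\mu_p+1)}$, and let $K_{ij}=\ell_j(W_{ij}f_{i,\lambda_i})$. Under (B) we have
\[
\operatorname{im}P_p=z^{\lambda_p-p+1}L_+,\qquad \ker Q_p=z^{\mu_p-p+2}L_+ .
\]
In that case every projection preserves every $z^cL_+$, and $\tau_mz^cL_+\subseteq z^{c-1}L_+$.

We first erase the $P_p$ with $p>i$ from $W_{ij}$, one at a time. Suppose that $P_p$ is to the right of $P_i$. The image of $1-P_p$ lies in $U_{i,\lambda_i}$, so erasing $P_p$ does not change $K_{ij}$, by Lemma~\ref{lem:van}(a). Otherwise $s_p<s_i$, so (B) holds. The series to which $P_p$ is applied has passed through $P_i$ and then $s_i-s_p$ factors $\tau$. It lies in $z^{\lambda_i-i+1-s_i+s_p}L_+$, which is contained in $\operatorname{im}P_p$ because $\tilde s_i\le\tilde s_p$. So $P_p$ fixes it.

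Next we erase the $Q_p$ with $p<j$. Suppose that $Q_p$ is to the left of $Q_j$. The operators between them preserve $\operatorname{im}Q_j$, by Lemmas~\ref{lem:U}(b) and \ref{lem:comp}, and $Q_p$ is the identity on this space. Otherwise $r_p>r_j$, so (B) holds. The operators between $Q_j$ and $Q_p$ carry the image of $1-Q_p$ into $z^{\mu_p-p+2-r_p+r_j}L_+$. This is contained in $\ker Q_j$ because $\tilde r_p\le\tilde r_j$.

Only the projections $P_i$ and $Q_j$ remain. If $r_j\le s_i$, then
\[
K_{ij}=\ell_j\bigl(\tau_{[1,r_j-1]}\,Q_j\,\tau_{[r_j,s_i]}\,P_i\,\tau_{[s_i+1,N]}f_{i,\lambda_i}\bigr).
\]
We have $\ell_jQ_j=\ell_j$ by Lemma~\ref{lem:U}(d). Using Lemma~\ref{lem:U}(e) at both ends, we obtain
\begin{equation}\label{eq:KM}
K_{ij}=\prod_{m>s_i}\theta_{i,m}^{-1}\prod_{m<r_j}\theta_{j,m}^{-1}\cdot M_{ij}.
\end{equation}

If $r_j>s_i$, then both sides of \eqref{eq:KM} vanish. Indeed, suppose $j>i$. Then $Q_j$ is to the right of $P_i$ and its image lies in $U_{i,\lambda_i}$, so $K_{ij}=0$. Also $M_{ij}=\ell_j(f_{i,\lambda_i})=0$ by Lemma~\ref{lem:U}(c,d). If instead $j\le i$, then feasibility gives $\lambda_i\le\mu_j$. Hence $j<i$, and Lemma~\ref{lem:van}(b) and \eqref{eq:Mzero} apply.

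Since $r_i\le s_i$ for all $i$, substituting \eqref{eq:KM} into Theorem~\ref{thm:main} gives \eqref{eq:closed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}: increasing flags}

We need one more lemma for the converse. Define
\[
\Delta=\det(\Delta_{ij})_{i,j=1}^n,\qquad \Delta_{ij}=h_{j-i+1}[X_{[r_j,s_i]}+\bar B_{i-1}-\bar B_{j-1}].
\]

\begin{lem}\label{lem:Delta}
Suppose $r_i\le s_i$ for all $i$. Then $\Delta\ne0$. If $\vr$ or $\vs$ is not weakly increasing, then $\Delta$ has degree at least $2$ in some $x_m$.
\end{lem}
\begin{proof}
We use induction on $n$. If both sequences are weakly increasing, apply Lemma~\ref{lem:feas} to $\lambda=(1^n)$ and $\mu=\emptyset$, with $\vy=\va=\vb=\vo$. It shows that $\Delta$ is a nonempty sum of monomials.

Otherwise, choose $k$ with $s_k>s_{k+1}$ and put $m=s_k$, or choose $k$ with $r_k>r_{k+1}$ and put $m=r_{k+1}$. In both cases $r_{k+1}\le m\le s_k$, and either $m>s_{k+1}$ or $m<r_k$. Let $p$ be the least index with $s_p\ge m$, and let $q$ be the greatest index with $r_q\le m$. Then $p\le k<q$.

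We have $\Delta_{j+1,j}=1$, and $\Delta_{ij}=0$ for $i>j+1$. Hence $\Delta$ is the sum, over the partitions of $[n]$ into intervals, of the product over the intervals $[i,j]$ of
\[
(-1)^{j-i}\Delta_{ij}=\sum_{E\subseteq[i,j-1]}(-1)^{j-i-|E|}\,h_{j-i+1-|E|}[X_{[r_j,s_i]}]\prod_{t\in E}b_t .
\]
Regard $\Delta$ as a polynomial in $x_m,b_p,\dots,b_{q-1}$, and extract the coefficient of $x_m^2\prod_{p\le t<q,\,t\ne k}b_t$.

In a contributing partition, each of $[p,k]$ and $[k+1,q]$ lies within one interval. An interval involves $x_m$ only if it lies in $[p,q]$, so it must be $[p,k]$, $[k+1,q]$, or $[p,q]$. The first two would contribute $h_1[X_{[r_k,s_p]}]$ and $h_1[X_{[r_q,s_{k+1}]}]$, and at most one of these involves $x_m$. So $[p,q]$ must occur, and it contributes $-h_2[X_{[r_q,s_p]}]$.

The coefficient is therefore the negative of the product of the principal minors on $[1,p-1]$ and $[q+1,n]$. These minors are nonzero by induction.
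\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For the first part, by Lemmas~\ref{lem:conn} and \ref{lem:feas} it remains to treat a flag that satisfies (A) and is not feasible. Then $r_k>s_k$ for some $k$. For $i\le k\le j$ we get $r_j>s_i$, so $M_{ij}=\ell_j(f_{i,\lambda_i})=0$. Both sides of \eqref{eq:closed} vanish.

For the converse, set $\vy=\va=\vb=\vo$ and compare the components of degree $|\lm|-n$ in $\ba$. Put $\pi_k=\prod_{t=1}^k(-a_t)$. If $\lambda_i>\mu_j$, then $M_{ij}$ has degree at most $\lambda_i-\mu_j-1$ in $\ba$, and its component of that degree is $\Delta_{ij}\pi_{\lambda_i-1}/\pi_{\mu_j}$. If $\lambda_i\le\mu_j$, then $i\ge j+2$ and $M_{ij}=\Delta_{ij}=0$. So the component of $\det(M_{ij})$ is $\Delta\prod_i\pi_{\lambda_i-1}/\pi_{\mu_i}$.

On the left side of \eqref{eq:closed}, only fillings with constant rows contribute, and every cell that is not last in its row contributes $-a_j$. Since the shape is connected, the last cell of row $i$ contributes $x_m$ if row $i$ is the first row filled with $m$, and $b_{i-1}$ otherwise. So this component has degree at most $1$ in each $x_m$. By Lemma~\ref{lem:Delta}, $\vr$ and $\vs$ are weakly increasing.
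\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}: the conditions of Wachs}

By Lemmas~\ref{lem:conn} and \ref{lem:feas}, the following lemma completes the proof.

\begin{lem}
If \textup{(B)} holds and the flag is not feasible, then $\det(M_{ij})=0$.
\end{lem}
\begin{proof}
Put $n_{ij}=s_i-r_j+1$, so that $n_{ij}-d_{ij}=\tilde s_i-\tilde r_j+1$. Let $\mathbb K$ be the fraction field of $R$, and define elements of $\mathbb K[[z]]$ by
\[
E_i=\Omega[A_{\lambda_i}-B_{i-1}](z)\prod_{m\le s_i}(z-y_m),\qquad
E^*_j=\Omega[B_j-A_{\mu_j}](z)\prod_{m<r_j}(z-y_m)^{-1}.
\]
In this proof only, $(z-y_m)^{-1}$ is expanded in nonnegative powers of $z$. We claim that
\begin{equation}\label{eq:coef}
M_{ij}=[z^{\tilde s_i-\tilde r_j+1}]\,E_iE_j^*\qquad\text{if }n_{ij}\ge0\text{ or }d_{ij}\ge1 .
\end{equation}
If $n_{ij}\ge0$, this is \eqref{eq:Mres} with $\tau_m=(z-y_m)/z$. If $n_{ij}<0$ and $d_{ij}\ge1$, both sides are $0$.

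Call $(i,j)$ \emph{bad} if $j\le i$, $\mu_j<\lambda_i$, and $n_{ij}<\lambda_i-\mu_j$. The last inequality is equivalent to $\tilde s_i-\tilde r_j+1<i-j$. Since the flag is not feasible, a bad pair exists. Choose a bad pair $(I,J)$ with $I-J$ minimal.

We check that \eqref{eq:coef} applies whenever $i\le I$ and $j\ge J$. For these indices $\mu_j<\lambda_i$. If $i\le j$, then $d_{ij}\ge1$. If $i>j$ and $(i,j)\ne(I,J)$, then $(i,j)$ is not bad, so $n_{ij}\ge1$. Finally, if $I>J$, then $(I-1,J)$ is not bad, so
\[
n_{IJ}-d_{IJ}\ge\tilde s_{I-1}-\tilde r_J+1\ge I-J-1 .
\]
This gives $n_{IJ}\ge\lambda_I-\mu_J-1\ge0$.

Let $e=\tilde s_I-\tilde r_J+1$, so that $e<I-J$. For $i\le I$ and $j\ge J$ we now have
\[
M_{ij}=[z^e]\bigl(z^{\tilde s_I-\tilde s_i}E_i\bigr)\bigl(z^{\tilde r_j-\tilde r_J}E^*_j\bigr),
\]
and both factors are power series by (B). This submatrix therefore has rank at most $\max(e+1,0)\le I-J$. Restoring the other $n-I$ rows and $J-1$ columns gives a matrix of rank at most $n-1$.
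\end{proof}

\subsection{Earlier formulas and hybrid Grothendieck polynomials}

The first two specializations in the table turn \eqref{eq:closed} into the row-flagged formulas of \cite[Theorem~1.4]{H2}. The column-flagged formula for $G$ comes from \eqref{eq:subG}. By Lemma~\ref{lem:tr}, the column-flagged formula for $g$ comes from the substitution $(\vo,-\vx;\vo,\vo,-\vb,-\va)$.

The third specialization gives a determinant for the polynomials of Guo, Kang, and Liu. It also gives their image under the involution $\omega$, which is found in \cite[Theorem~1.5]{GKL} when $\vt$ and $\vw$ are constant.

\begin{cor}
In the variables $x_1,\dots,x_N$, with $b_i=t_i$ and $\beta_i=-w_i$,
\begin{multline*}
G_\lm(\vx;\vt;\vw)=\prod_{i=1}^n\prod_{m=1}^N(1+w_ix_m)\\
\times\det\bigl(h_{\lambda_i-\mu_j-i+j}[(X_{[1,N]}+\bar B_{i-1}-\bar B_{j-1})\ominus(B_j-B_{i-1})]\bigr)_{i,j=1}^n .
\end{multline*}
Moreover, $\omega\,G_\lm(\vx;\vt;\vw)=H_{\lambda'/\mu'}(\vx,\vo;\vw,\vo,-\vt,\vo)$.
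\end{cor}
\begin{proof}
The first formula is \eqref{eq:closed} with $r_i=1$ and $s_i=N$. For these flags, the right side of \eqref{eq:closed} is a symmetric function independent of $N$, evaluated at $X_{[1,N]}-Y_{[1,N]}$. Hence applying $\omega$ amounts to replacing $(\vx,\vo)$ by $(\vo,-\vx)$. The second formula now follows from Lemma~\ref{lem:tr}.
\end{proof}

\end{document}
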